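\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\MNL}{M_{NL}}
\newcommand{\up}{\underline p}
\newcommand{\uc}{\underline c}
\newcommand{\TT}[1]{T_{#1,\up}(\uc)}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\reg}{reg}

\title{Beilinson's Hodge conjecture on the large components
of the Noether-Lefschetz locus for open surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

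\begin{document}
\maketitle

\section*{Introduction}

A very general surface of degree $d\geq 4$ in $\PP^3$ over $\C$ has Picard
number one. The smooth surfaces with larger Picard number form the
Noether-Lefschetz locus. It is a countable union of subvarieties, and Green and
Voisin determined the largest of them.

\begin{thm}[\cite{G,V1,V2}]
Let $d\geq 5$. The surfaces containing a line form the only component of the
smallest codimension, $d-3$. The surfaces containing a conic form the only
component of the next codimension, $2d-7$.
\end{thm}

Otwinowska \cite{O1,O2} extended this picture asymptotically in $d$: Hodge loci
of sufficiently small codimension come from subvarieties of small degree.

\medbreak

Asakura and Saito raised the same questions for open surfaces. Fix positive
integers $d,e_1,\dots,e_s$ and put $e=\sum e_j$. Let $M$ be the space of tuples
$(X,Y_1,\dots,Y_s)$ of smooth surfaces of these degrees whose union has normal
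crossings. It is open in a product of projective spaces. Write
$$Y=\bigcup_j Y_j,\qquad Z=X\cap Y,\qquad U=X\setminus Z.$$
The elements of
$F^0H^2(U,\Q(2))=H^2(U,\Q(2))\cap F^2H^2(U,\C)$
are called Beilinson-Hodge cycles. They are logarithmic $2$-forms with periods
in $\Q(2)$. Beilinson's Hodge conjecture predicts that the regulator map
$$\reg_U\;:\;CH^2(U,2)\otimes\Q\longrightarrow F^0H^2(U,\Q(2)),\qquad
\beta\mapsto\dlog\beta,$$
is onto. A cycle is called trivial if it comes from
$H^2(\PP^3\setminus Y,\Q(2))$. The trivial cycles are spanned by the forms
$\dlog g\wedge\dlog g'$ with $g,g'$ units on $\PP^3\setminus Y$ (\cite{AS1}).

\begin{defn}
$\MNL\subset M$ is the set of those $t$ for which $U_t$ carries a non-trivial
Beilinson-Hodge cycle.
\end{defn}

By \cite{BPS}, $\MNL$ is a countable union of closed algebraic subsets.
For $d\geq 4$ its components have codimension at least
$d+\min\{d,e_1,\dots,e_s\}-2$ by \cite{AS1}. Questions of density for loci of
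this kind are studied in \cite{K}. The result closest to ours is the following.

\begin{thm}[Asakura-Saito \cite{AS2}]\label{AS}
Let $Y$ consist of three planes and let $d\geq 4$. Every component of $\MNL$ has
codimension at least $\binom{d+2}{2}-5$. The components attaining this bound are
the loci $\TT{1}$ defined below, and $\reg_U$ is surjective for their very
general members.
\end{thm}

The codimension in Th.\ref{AS} is about $d^2/2$, whereas $\dim M$ is about
$d^3/6$. The purpose of this paper is to treat all codimensions up to about
$d^3/8$, that is, up to three quarters of $\dim M$. We also allow boundaries
other than three planes.

Let $P=\C[z_0,z_1,z_2,z_3]$, let $P^l$ be its part of degree $l$, and put
$h(l)=\dim P^l$. Thus $h(l)=\binom{l+3}{3}$ for $l\geq 0$ and $h(l)=0$ for
$l<0$. Let $F$ and $y_j$ be equations of $X$ and $Y_j$. Put
\begin{align*}
\kappa&=h(d-e)-h(\lceil d/2\rceil-2)-h(\lfloor d/2\rfloor-e),\\
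b_0&=\lfloor d/2\rfloor+1-e,\\
\gamma(b)&=h(d)-h(d-b)-h(b)-1 .
\end{align*}
For fixed $e$ we have $\kappa=d^3/8+O(d^2)$. The function $\gamma$ is strictly
increasing for $1\leq b\leq d/2$, and
$$\gamma(1)=\binom{d+2}{2}-5,\qquad \gamma(2)=(d+1)^2-11,\qquad
\gamma(b_0)=d^3/8+O(d^2).$$

\begin{defn}\label{loci}
Let $\up=(p_1,\dots,p_s)$ be integers with greatest common divisor $1$ and
$\sum p_je_j=0$. Put $y_+=\prod_{p_j>0}y_j^{p_j}$ and
$y_-=\prod_{p_j<0}y_j^{-p_j}$, and assume that $r=d/\deg y_+$ is an integer.
Let $\uc=(c_1,\dots,c_r)$ be distinct roots of unity. For $1\leq b\leq b_0$ we
denote by $\TT{b}$ the closure in $M$ of the set of tuples with
$$F=wA+\prod_{1\leq\nu\leq r}(c\,y_+-c_\nu y_-),\qquad
w\in P^b,\ A\in P^{d-b},\ c\in\C^*.$$
\end{defn}

We will see in \S1 that $\TT b$ is irreducible of codimension $\gamma(b)$ and
lies in $\MNL$. Our main result is the following.

\begin{thm}\label{main}
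Assume $e\geq 3$ and $d\geq 2e+2$. Let $T\subset M$ be an irreducible subvariety
with $\codim T<\kappa$, and let $(X,Y)$ be a very general member of $T$.
\begin{itemize}
\item[$(1)$]
Beilinson's Hodge conjecture holds for $U$: the map $\reg_U$ is surjective.
Moreover every Beilinson-Hodge cycle on $U$ is the restriction of $\dlog\beta$
for some $\beta\in CH^2(\PP^3\setminus(Y\cup W),2)\otimes\Q$, where $W$ is a
surface, possibly empty, of degree at most $b_0$.
We write $b(T)$ for the least bound on $\deg W$ that serves for all cycles.
\item[$(2)$]
Let $T$ be an irreducible component of $\MNL$ and put $b=b(T)$. Then $b\geq 1$,
and there is a non-zero $w\in P^b$ such that $T$ contains every member of $M$
with boundary $Y$ and with equation in $F+wP^{d-b}$. We have
$$\codim T\geq\gamma(b),$$
with equality exactly when $T=\TT b$ for some $\up$ and $\uc$.
\item[$(3)$]
Conversely, every $\TT b$ with $\gamma(b)<\kappa$ is an irreducible component of
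$\MNL$.
\end{itemize}
\end{thm}

The proof of (1) applies to one cycle at a time and at any point of $M$. It
shows that a Beilinson-Hodge cycle whose Hodge locus has codimension less than
$\kappa$ lies in the image of the regulator.

For three planes we have $\kappa\geq(d-3)(d^2-1)/8$. In this case we recover
Th.\ref{AS} for $d\geq 8$, and we obtain a counterpart of Voisin's theorem on
conics.

\begin{cor}\label{planes}
Let $Y$ consist of three planes, let $d\geq 8$, and let $T$ be an irreducible
component of $\MNL$.
\begin{itemize}
\item[$(1)$]
If $\codim T<\kappa$ and $b=b(T)$, then
$\gamma(b)\leq\codim T\leq\gamma(b)+h(b)$. If $b=1$, then $T$ is one of the
$\TT 1$.
\item[$(2)$]
If $d\geq 12$ and $T$ is not one of the $\TT 1$, then
$\codim T\geq(d+1)^2-11$. The components attaining this bound are exactly the
$\TT 2$.
\end{itemize}
\end{cor}

Th.\ref{main} says nothing about the components of codimension at least
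$\kappa$, and we do not prove the conjecture for all members of $M$. We show in
Pr.\ref{limit} that, for three planes, replacing the proportion $3/4$ by
$1-\varepsilon$ for every $\varepsilon>0$ would already imply the conjecture
for all members of $M$ in all degrees.

\medbreak

The main new ingredient is a bound on the number of low degree syzygies of five
forms in four variables (Th.\ref{key}). It takes the place of the estimate of
Otwinowska used in \cite{AS2}, and it shows that the cycle extends to a rational
$2$-form on $\PP^3$ with poles of low degree. We prove it by lifting the
determinant pairing of a rank two bundle from a curve to a surface and then to
$\PP^3$, where the Grauert-M\"ulich argument applies. Such a lifting is in the
spirit of Voisin's work \cite{V3} on curves on K3 surfaces. Next we
differentiate along the Hodge locus, as in \cite{V2,O1}, to see that the
$2$-form is closed. Finally we use Chatzistamatiou's theorem \cite{C} that the
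conjecture holds for $H^2$ of rational varieties. The symbols attached to
$\TT b$ are direct generalizations of those in \cite{AS2}.

\medbreak

As in \cite{AS1,AS2}, there is a consequence for the regulator map to Deligne
cohomology $\rho_X:CH^2(X,1)\otimes\Q\to H^3_D(X,\Q(2))$. Those papers give the
following injectivity outside $\MNL$.

\begin{cor}\label{inj}
For $(X,Y)$ as in Th.\ref{main}, $\rho_X$ is injective on the image of
$CH^1(Z,1)\otimes\Q$ in $CH^2(X,1)\otimes\Q$.
\end{cor}

\section{Explicit components of $\MNL$}

From now on we assume $e\geq 3$ and $d\geq 2e+2$. Put
$$m=d-e,\qquad k=\lceil d/2\rceil-2,\qquad k'=\lfloor d/2\rfloor-e,\qquad
N=h(k)+h(k').$$
Then
\begin{equation}\label{numbers}
\kappa=h(m)-N,\qquad k+k'=m-2,\qquad 2\leq b_0=k'+1\leq b_0+e-3\leq k .
\end{equation}
In particular $2b_0<m$.

Fix a point $0\in M$ corresponding to $(X,Y)$ and put $y=\prod y_j$. A vector
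field $v=\sum v_i\,\partial/\partial z_i$ is said to have degree $l$ if its
coefficients are homogeneous of degree $l$. We write
$\dv v=\sum\partial v_i/\partial z_i$. Let $\Omega$ be the contraction of
$dz_0\wedge\dots\wedge dz_3$ with the Euler field. We use three standard facts.

\begin{itemize}
\item[(a)]
The map $G\mapsto\Res_X G\Omega/(yF)$ identifies $P^{d+e-4}/FP^{e-4}$ with
$H^0(X,\Omega^2_X(\log Z))=F^2H^2(U,\C)$.
\item[(b)]
The rational $2$-forms on $\PP^3$ with poles bounded by $u\in P^l$ are the
contractions $\iota_v\Omega/u$ with $v$ polynomial of degree $l-3$. For a
rational vector field $\xi$ of degree $-3$ we have
$d(\iota_\xi\Omega)=\dv(\xi)\,\Omega$. If $\xi$ has no pole along $X$, then
$(\iota_\xi\Omega)|_X=\Res_X\xi(F)\Omega/F$.
\item[(c)]
The Jacobian ideal $J=(\partial F/\partial z_0,\dots,\partial F/\partial z_3)$
contains $F$ and is generated by a regular sequence. Hence $v(F)=0$ implies
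$v=0$ for polynomial $v$ of degree less than $d-1$.
\end{itemize}

\begin{defn}
For $\lambda\in F^2H^2(U,\C)$ represented by $G$ as in {\rm (a)}, put
$$I_\lambda=\{H\in P\mid HG\in J\}.$$
Let $b(\lambda)$ be the least degree of a non-zero element of $I_\lambda$.
\end{defn}

Let $0\neq w\in I_\lambda^l$ with $l\leq m$. By (c) there is a unique $v$ of
degree $l+e-3$ with $wG=v(F)$. By (b), the form
\begin{equation}\label{eta}
\eta=\frac{\iota_v\Omega}{wy}
\end{equation}
restricts to $\lambda$ on $X$. It does not depend on the choice of $G$, since
another choice changes $v$ by a multiple of the Euler field. Conversely, if a
$2$-form with poles bounded by $wy$ restricts to $\lambda$, then
$w\in I_\lambda$ and the form is \eqref{eta}. In particular $b(\lambda)=0$ for
trivial cycles.

\begin{lem}\label{unique}
Assume $b=b(\lambda)\leq b_0$. Take $0\neq w\in I_\lambda^b$ and put
$W_\lambda=\{w=0\}$.
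\begin{itemize}
\item[$(1)$]
For $l\leq b_0$ we have $I_\lambda^l=wP^{l-b}$. All non-zero elements of these
spaces give the same form \eqref{eta}, which we call $\eta_\lambda$.
\item[$(2)$]
The order of the pole of $\eta_\lambda$ along a component of $W_\lambda$ is the
multiplicity of that component in $\{wy=0\}$.
\end{itemize}
\end{lem}

\begin{proof}
Write $wG=v(F)$. By minimality of $b$, the polynomial $w$ and the coefficients
of $v$ have no common factor. Suppose $w'G=v'(F)$ with $\deg w'\leq b_0$. The
field $wv'-w'v$ kills $F$ and has degree at most $2b_0+e-3<d-1$, so it is zero.
Hence $(w',v')$ is a polynomial multiple of $(w,v)$, which proves (1).

If $\iota_v\Omega$ vanished on a component of $W_\lambda$, then $v$ would be
proportional to the Euler field there. On that component $v(F)$ vanishes and $F$
does not, so $v$ would vanish on it. This gives a common factor, and (2)
follows.
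\end{proof}

\begin{lem}\label{pencil}
Let $W$ be a smooth surface such that $W+Y$ has normal crossings, and let $\up$
and $y_\pm$ be as in Def.\ref{loci}, with no condition on $d$. Then all but
finitely many of the curves $W\cap\{y_+=\alpha y_-\}$, $\alpha\in\C^*$, are
integral.
\end{lem}

\begin{proof}
The pencil has no fixed component, so its general member is reduced. Suppose
that member is reducible. By Bertini's theorem and $H^1(W,\C)=0$, we can write
$y_+/y_-=\theta\circ\psi$ with $\psi\in\C(W)$ and $\theta:\PP^1\to\PP^1$ of
degree at least $2$. The fibers of $\psi$ over $\theta^{-1}\{0,\infty\}$ are
supported on the ample curves $W\cap Y_j$. Two of them meet, necessarily at a
base point of $\psi$, and all of them pass through that point. At most two of
the $W\cap Y_j$ pass through a point, so $\theta^{-1}\{0,\infty\}$ has two
elements. Thus $y_+/y_-$ is a proper power on $W$. This is impossible, since its
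orders along the $W\cap Y_j$ are the $p_j$.
\end{proof}

\begin{prop}\label{examples}
$\TT b$ is non-empty, irreducible of codimension $\gamma(b)$, and contained in
$\MNL$.
\end{prop}

\begin{proof}
Fix $Y$, take $w$ and $c$ general, and write $F=wA+\Phi$ as in Def.\ref{loci}.
Put $W=\{w=0\}$. By Lem.\ref{pencil} the curve $\Gamma=W\cap\{\Phi=0\}$ is
reduced, and it meets $Y$ in a finite set. For general $A$, Bertini's theorem
gives normal crossings of $X+Y$ away from $\Gamma$. Along $\Gamma$ we have
$dF=A\,dw+d\Phi$, which is non-zero at the smooth points of $\Gamma$. At the
finitely many points of $\Sing\Gamma\cup(\Gamma\cap Y)$ a general value of $A$
gives normal crossings, because $W+Y$ has them. So $\TT b$ is non-empty. It is
irreducible because the parameters $(Y,w,A,c)$ form an irreducible variety.

Consider
$$\beta=\Big\{\frac{c\,y_+}{y_-},\ \frac{w^{e_1}}{y_1^{\,b}}\Big\}
\in CH^2(\PP^3\setminus(Y\cup W),2).$$
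On each component of $X\cap W$ the first entry is one of the $c_\nu$. Hence the
tame symbols of $\beta|_X$ along these curves are torsion, and $\beta|_X$ extends
to $CH^2(U,2)\otimes\Q$. Let $\lambda$ be its regulator. By Lem.\ref{unique} we
have $\eta_\lambda=\dlog\beta$. This form has a pole along $W$, so
$W_\lambda=W$ and $\lambda$ is non-trivial. Thus a dense open subset of $\TT b$
lies in $\MNL$. Since $\MNL$ is a countable union of closed sets, so does
$\TT b$.

A given $U$ carries countably many cycles, so a given $X$ arises in this way
from only countably many $W$. The curve $X\cap W$ determines $c$ up to finitely
many choices, and then $X$, $w$ and $c$ determine $A$. The general fiber of
$(w,A,c)\mapsto X$ therefore has dimension $1$. Its image has dimension
$h(b)+h(d-b)$, which gives the codimension.
\end{proof}

\section{Extension of cycles to $\PP^3$}

In this section we state two theorems and deduce Th.\ref{main} and
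Cor.\ref{planes} from them. Let $\Delta$ be a small ball around $0\in M$. For
$\lambda\in F^2H^2(U,\C)$ let $\lambda_t\in H^2(U_t,\C)$ be its flat transport.
The Hodge locus of $\lambda$ is the analytic set
$$\Delta_\lambda=\{t\in\Delta\mid\lambda_t\in F^2H^2(U_t,\C)\}.$$
For $l\leq m$ the condition $b(\lambda_t)\leq l$ says that the linear map
$(w,v)\mapsto wG_t-v(F_t)$, with $w\in P^l$, is not injective. Hence it defines a
closed analytic subset of $\Delta_\lambda$.

\begin{thm}\label{closed}
If $\Delta_\lambda$ has codimension less than $\kappa$ at $0$, then
$b(\lambda)\leq b_0$ and $d\eta_\lambda=0$.
\end{thm}

\begin{thm}\label{cycle}
Let $\lambda$ be a Beilinson-Hodge cycle with $b=b(\lambda)\leq b_0$ and
$d\eta_\lambda=0$. Write $W=W_\lambda=\{w=0\}$ and
$O=\PP^3\setminus(Y\cup W)$.
\begin{itemize}
\item[$(1)$]
$\lambda$ extends to a flat family of Beilinson-Hodge cycles on the members of
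$M$ with boundary $Y$ and with equation in $F+wP^{d-b}$.
\item[$(2)$]
$\eta_\lambda=\dlog\beta$ for some $\beta\in CH^2(O,2)\otimes\Q$, and $wy$ is
square-free. In particular $\lambda$ is trivial if $b=0$.
\item[$(3)$]
$\lambda$ lies in the image of $\reg_U$.
\item[$(4)$]
For each component $W_i$ of $W$ there is a non-constant unit $\psi_i$ on
$W_i\setminus\Sing(Y\cup W)$ which equals a root of unity on every component of
$X\cap W_i$ not contained in $\Sing(Y\cup W)$.
\end{itemize}
\end{thm}

We also need the following first order statement. It is proved in \S4, together
with Th.\ref{closed}.

\begin{lem}\label{first}
Let $F_t$, $G_t$ represent $X_t$, $\lambda_t$ along a holomorphic arc in
$\Delta_\lambda$ through $0$ on which $Y$ is constant. Denote derivatives at $0$
by a dot, and suppose $\dot F=yH$ with $H\in P^m$. Then $H\in I_\lambda$. If
$HG=v_H(F)$, then $\dot G\equiv y\dv v_H \pmod F$.
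\end{lem}

\begin{proof}[Proof of Th.\ref{main}]
Let $0$ be a very general point of $T$. There are only countably many rational
classes. Hence every Beilinson-Hodge cycle $\lambda$ on $U$ satisfies
$T\cap\Delta\subset\Delta_\lambda$, and $b(\lambda)$ is the generic value of
$b(\lambda_t)$ on $T\cap\Delta$. Now (1) follows from Th.\ref{closed} and
Th.\ref{cycle}, and $b(T)$ is the maximum of the numbers $b(\lambda)$.

\medbreak

We prove (2). Choose $\lambda$ with $b(\lambda)=b$. We have $b\geq 1$ by
Th.\ref{cycle}(2), so $\lambda$ is non-trivial. The irreducible family in
Th.\ref{cycle}(1) lies in $\MNL$. It passes through $0$, which is on no other
component, so it lies in $T$.

Choose a ball $T^o\subset T\cap\Delta$ on which $b(\lambda_t)=b$ and on which the
degrees $b_1,\dots,b_l$ of the components of $W_t=W_{\lambda_t}$ are constant.
Let $\mu=\dim M-h(d)+1$ be the number of parameters for $Y$. The holomorphic map
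$\pi:t\mapsto(Y_t,W_t)$ sends $T^o$ into a variety of dimension
$\mu+\sum(h(b_i)-1)$.

We bound the fiber of $\pi$ over $(Y,W)$. The units on
$W_i\setminus\Sing(Y\cup W)$ form a countable group modulo constants. By
Th.\ref{cycle}(4), the divisor cut by $F_t$ on the normalization of $W_i$
therefore lies in one of countably many families of dimension at most $1$, the
parameter being the constant factor in $\psi_i$. This divisor determines
$F_t|_{W_i}$ up to a scalar. Since $w$ is square-free, the restrictions to the
$W_i$ determine $F_t$ modulo $wP^{d-b}$. So the fiber has dimension at most
$2l+h(d-b)-1$. As $h(i+j)\geq h(i)+h(j)+2$ for $i,j\geq 1$, we get
$$\dim T\leq\mu+h(d-b)+\sum_i h(b_i)+l-1\leq\mu+h(d-b)+h(b)-(l-1).$$
This proves $\codim T\geq\gamma(b)$.

Suppose equality holds. Then $l=1$. After shrinking $T^o$, the map $\pi$ is a
submersion to the space of all pairs $(Y,W)$, with fibers of dimension
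$h(d-b)+1$. We may thus assume that $W_t$ is smooth and that $W_t+Y_t$ has normal
crossings. The curves $W_t\cap Y_{j,t}$ are irreducible, so the unit $\psi_1$ is
a constant times a power of $y_+/y_-$ for some $\up$. None of these curves lies
on $X_t$, because $X_t\cap Y_{j,t}$ is irreducible of larger degree. Hence every
component of $X_t\cap W_t$ lies in a curve
$$W_t\cap\{c\,y_+=\zeta y_-\},$$
where $\zeta$ is a root of unity and $c\in\C^*$ is the same for all components.

If one of the curves which occur here is not integral, Lem.\ref{pencil} confines
$c$ to a countable set. Such $t$ form a subset of measure zero in each fiber of
$\pi$. For all other $t$, the divisor of $F_t$ on $W_t$ is a sum of these
curves, so after scaling
$$F_t=w_tA+\prod_\nu(c\,y_+-c_\nu y_-)$$
with roots of unity $c_\nu$. They are distinct, since for a repeated factor $X_t$
would be singular where $w_t=A=c\,y_+-c_\nu y_-=0$. Thus the countably many
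closed sets $\TT b$ cover $T^o$ up to measure zero. One of them contains $T$, and
it equals $T$ by Pr.\ref{examples}. The converse also follows from
Pr.\ref{examples}.

\medbreak

We prove (3). Let $T'$ be a component of $\MNL$ containing $\TT b$, so that
$\codim T'<\kappa$. Let $0$ be a general point of $\TT b$, with $F=wA+\Phi$ and
$w$ irreducible. Take a local branch of $T'$ at $0$ containing the germ of
$\TT b$. By Baire's theorem it lies in $\Delta_\lambda$ for some non-trivial
cycle $\lambda$ on $U$. By Th.\ref{closed}, Th.\ref{cycle}(2) and semicontinuity
we have $1\leq b(\lambda)\leq b(T')$.

Lem.\ref{first} gives $wP^{m-b}\subset I_\lambda$. The ring $P/J$ is Gorenstein
with socle in degree $4d-8$, and $wGP^{m-b}$ lies in degree $2d-4\leq 4d-8$.
Hence $w\in I_\lambda$. Since $w$ is irreducible, Lem.\ref{unique} shows
$b(\lambda)=b$. By (2) we get $\codim T'\geq\gamma(b(T'))\geq\gamma(b)$, so
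$T'=\TT b$.
\end{proof}

\begin{proof}[Proof of Cor.\ref{planes}]
All triples of planes in question are projectively equivalent, so we may fix
$Y$. The upper bound in (1) holds because $T$ contains a family of dimension
$h(d-b)$, by Th.\ref{main}(2).

Let $b=1$, so that $W$ is a plane, and let $o$ be the triple point of $Y$. If
$o\in W$, then $W\cap Y$ and all fibers of $\psi_1$ are unions of lines through
$o$. Th.\ref{cycle}(4) would give $o\in X$, which is excluded. So $y_1,y_2,y_3$
are coordinates on $W$, and all the curves $W\cap\{y_+=\alpha y_-\}$ with
$\alpha\in\C^*$ are integral. As in the preceding proof, the very general point
of $T$ then lies in some $\TT 1$. Hence $T$ is one of these loci.

Part (2) follows from (1) and Th.\ref{main}, since
$(d-3)(d^2-1)/8>(d+1)^2-11$ for $d\geq 12$.
\end{proof}

\section{Construction of higher Chow cycles}

In this section we prove Th.\ref{cycle}. We need two known results.

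\begin{thm}[\cite{C}]\label{chatz}
If $S$ is a smooth rational variety, then the regulator map
$CH^2(S,2)\otimes\Q\to F^0H^2(S,\Q(2))$ is surjective.
\end{thm}

\begin{thm}[\cite{GM}, Part II, 1.2]\label{lef}
Let $S$ be a smooth connected locally closed threefold in a projective space and
let $S'$ be a general hyperplane section. Then $H^i(S,\Q)\to H^i(S',\Q)$ is
bijective for $i=1$ and injective for $i=2$.
\end{thm}

Write $u=wy$ and $\eta=\eta_\lambda=\iota_v\Omega/u$. By (b), closedness means
$\dv(v/u)=0$, that is, $v(u)=u\dv v$. Then every irreducible factor $f$ of $u$
divides $v(f)$, and so $w$ divides $v(w)$.

Put $F_A=F+wA$, where $A$ ranges over the Zariski open subset of $P^{d-b}$ for
which $X_A=\{F_A=0\}$ gives a point of $M$. Put $U_A=X_A\setminus Y$ and
$U_A'=U_A\setminus W$. Since $v(F_A)/w$ is a polynomial,
$$\lambda_A:=\eta|_{X_A}=\Res_{X_A}\frac{v(F_A)\,\Omega}{uF_A}$$
belongs to $F^2H^2(U_A,\C)$. The derivative of $v(F_A)/(uF_A)$ in a direction
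$A'\in P^{d-b}$ is
$$\frac1u\,v\Big(\frac{wA'}{F_A}\Big)=\dv\Big(\frac{A'v}{yF_A}\Big).$$
By (b), its product with $\Omega$ is exact on $\PP^3\setminus(X_A\cup Y)$.
Hence $\lambda_A$ is flat, which proves (1).

\medbreak

The linear system spanned by $F$ and $wP^{d-b}$ embeds $O$ in a projective space,
and the $U'_A$ are hyperplane sections. For general $A$ the map
$H^2(O,\Q)\to H^2(U'_A,\Q)$ is thus an injective morphism of mixed Hodge
structures, and it is strict for the Hodge filtration (\cite{D}). It sends the
class of $\eta$ to a Beilinson-Hodge cycle. So that class lies in
$F^0H^2(O,\Q(2))$, and by Th.\ref{chatz} it is the class of $\dlog\beta$ for some
$\beta\in CH^2(O,2)\otimes\Q$.

The restrictions of $\eta$ and $\dlog\beta$ to $U'_A$ are logarithmic forms with
the same class, so they are equal (\cite{D}). The tangent planes of the $X_A$
through a general point of $O$ form a dense set of planes. Hence
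$\eta=\dlog\beta$. In particular $\eta$ has simple poles, and $wy$ is square-free
by Lem.\ref{unique}(2). This proves (2).

\medbreak

To extend $\beta|_{U'_A}$ across $W$ we use Deligne cohomology, as in
\cite[\S1]{AS2} and \cite{C}. For smooth $S$ there is an exact sequence
(\cite{EV})
\begin{equation}\label{deligne}
0\to H^1(S,\Q(1))\otimes\C/\Q(1)\to H^2_D(S,\Q(2))\to F^0H^2(S,\Q(2))\to 0 .
\end{equation}
Suppose $S$ is open in a smooth projective variety with $H^1=0$. Then the left
term is spanned by the regulators of the symbols $\{g,\alpha\}$, with $g$ a unit
on $S$ and $\alpha\in\C^*$. These symbols have $\dlog$ equal to zero.

Lift $\lambda_A$ to $\tilde\lambda_A\in H^2_D(U_A,\Q(2))$. Adding such symbols
to $\beta|_{U'_A}$, we obtain an element $\beta_A\in CH^2(U'_A,2)\otimes\Q$ whose
Deligne regulator is $\tilde\lambda_A|_{U'_A}$. This class has zero residue along
every component of $U_A\cap W$. On a smooth curve, $H^1_D(-,\Q(1))$ is the group
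of units tensored with $\Q$ (\cite{EV}), and the residue is the tame symbol. So
the tame symbols of $\beta_A$ vanish. By localization $\beta_A$ extends to
$CH^2(U_A,2)\otimes\Q$, and the extension has regulator $\lambda_A$. The case
$A=0$ proves (3).

Now take $A$ general. By Th.\ref{lef} the left terms of \eqref{deligne} for $O$
and $U'_A$ coincide. The correcting symbols can therefore be taken on $O$, and we
may assume $\beta_A=\beta|_{U'_A}$. Let $\psi_i$ be the tame symbol along $W_i$
of a non-zero integral multiple of $\beta$. It is a unit away from
$\Sing(Y\cup W)$. It is not constant, because the logarithmic form $\eta$ has a
pole along $W_i$.

Let $\Gamma$ be a component of $X\cap W_i=X_A\cap W_i$ not contained in
$\Sing(Y\cup W)$. The tame symbol of the same multiple of $\beta_A$ along
$\Gamma$ is $\psi_i|_\Gamma$ raised to the intersection multiplicity of $X_A$ and
$W_i$. Since it is torsion, $\psi_i|_\Gamma$ is a root of unity. This proves
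(4). \qed

\section{Reduction to syzygies}

In this section we prove Lem.\ref{first} and reduce Th.\ref{closed} to algebra.

\begin{proof}[Proof of Lem.\ref{first}]
Flatness gives
\begin{equation}\label{flat}
\Res_X\frac{\dot G\,\Omega}{yF}=\Res_X\frac{GH\,\Omega}{F^2}
\quad\text{in } H^2(U,\C).
\end{equation}
The left side lies in $F^2$, and the right side comes from the primitive
cohomology of $X$. The components of $Z$ are hypersurface sections, so primitive
cohomology injects into $H^2(U,\C)$. By strictness the right side comes from
$F^2H^2(X,\C)$. By Griffiths' theorem \cite{Gr}, this means $GH\in J$.

We have $GH/F^2=\dv(v_H)/F-\dv(v_H/F)$. So by (b) the right side of
\eqref{flat} equals $\Res_X\dv(v_H)\Omega/F$. The last assertion now follows from
(a).
\end{proof}

Write $I=I_\lambda$. The two algebraic statements we need are these.

\begin{thm}\label{key}
If $\dim I^m>N$, then $b(\lambda)\leq b_0$.
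\end{thm}

\begin{thm}\label{second}
Assume $b=b(\lambda)\leq b_0$ and let $0\neq w\in I^b$.
\begin{itemize}
\item[$(1)$] $\dim I^m/wP^{m-b}\leq h(b-2)$.
\item[$(2)$] Let $0\neq q\in P^{2b+2e-4}$ and put
$K=\{A\in P^{m-b}\mid qA\in J+(G)\}$. Then $\dim K+h(b-2)\leq N$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Th.\ref{closed}]
Keep $Y$ fixed and intersect $\Delta_\lambda$ with the affine space $F+yP^m$,
which has dimension $h(m)$. Some irreducible component $\Sigma$ of the
intersection passes through $0$ and has dimension greater than $h(m)-\kappa=N$.

We first work at a general point of $\Sigma$. By Lem.\ref{first} the tangent
space there is $yV$ with $V\subset I^m$ and $\dim V>N$. By Th.\ref{key} the
generic value $b$ of $b(\lambda_t)$ on $\Sigma$ is at most $b_0$. By
Lem.\ref{unique} the solutions of
\begin{equation}\label{syz}
wG=v(F),\qquad w\in P^b,
\end{equation}
form a line. So near our point we can choose a non-zero solution depending
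holomorphically on $t$. Put $u=wy$ and $q=v(u)-u\dv v$. Then
$d\eta=-q\,\Omega/u^2$.

Let $H=wA$ belong to $V$. Then $v_H=Av$. Differentiating \eqref{syz} in the
direction $\dot F=uA$ and using Lem.\ref{first}, we find
$$\dot w\,G\equiv v(uA)-u\dv(Av)=qA \pmod J .$$
If $q\neq 0$, this shows $V\cap wP^{m-b}\subset wK$. Th.\ref{second} then gives
$\dim V\leq\dim K+h(b-2)\leq N$, a contradiction. Hence $q=0$.

Now let $t$ tend to $0$ and take a limit of $(w,v)$ in projective space. We get a
non-zero solution of \eqref{syz} at $0$ with $q=0$, and $w\neq 0$ by (c). By
Lem.\ref{unique} the associated closed form is $\eta_\lambda$.
\end{proof}

The rest of this section is devoted to Th.\ref{second}. The notation introduced
here will also be used in \S5 and \S6. The function $h$ is convex and
non-decreasing, with $h(-1)=0$ and $h(0)=1$. Hence
\begin{equation}\label{conv}
\begin{aligned}
h(i)+h(j)&\leq h(i+j+1)&&(i,j\geq-1),\\
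h(i)+h(j)&\leq h(i+j)+1&&(i,j\geq 0).
\end{aligned}
\end{equation}

Put $n=d-1$ and let $f_1,\dots,f_4$ be a general basis of $J^n$. The varieties
$$S_0=\PP^3,\qquad S_1=\{f_1=0\},\qquad S_2=\{f_1=f_2=0\}$$
are smooth and connected, and $H^0(S_i,\cO(l))=P^l$ for $l<n$.

For $H\in I^l$ with $l\leq m$ we can write uniquely
$$HG=\sum_{i=1}^4 g_i(H)f_i,\qquad \deg g_i(H)=l+e-3\leq n-2 .$$
All relations among the $f_i$ are Koszul relations. So for $H\in I^l$ and
$H'\in I^{l'}$ with $l,l'\leq m$ there are forms $B_{ij}=-B_{ji}$ with
\begin{equation}\label{B}
H'g_i(H)-Hg_i(H')=\sum_j B_{ij}(H,H')f_j,\qquad \deg B_{ij}=l+l'-m-2 .
\end{equation}
Their degree is less than $n$, so they are unique. They are therefore bilinear
and alternating in $(H,H')$. Put $B=B_{34}$ and
$$\sigma(H)=(H,g_3(H),g_4(H)).$$
On the curve $S_2$ we have $HG=g_3(H)f_3+g_4(H)f_4$ and
\begin{equation}\label{det}
H'g_3(H)-Hg_3(H')=B(H,H')f_4 .
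\end{equation}
Thus over $\C(S_2)$ the vectors $\sigma(H)$ lie in a plane, and $B$ is a
determinant on that plane.

\begin{lem}\label{kernel}
Let $w$ be as in Th.\ref{second} and let $l\leq m$. The kernel of
$B(\,\cdot\,,w):I^l\to P^{l+b-m-2}$ is $wP^{l-b}$. Every common factor of $H$ and
$w$ divides $B(H,w)$.
\end{lem}

\begin{proof}
We first show that $\sigma(w)$ has no zero on $S_2$. For a point $z$, put
$\bar g(z)=\sum g_i(w)(z)f_i\in J^n$. This does not depend on the basis. A zero
of $\sigma(w)$ on $S_2$ is a point $z$ with $w(z)=0$ such that the plane
$\Pi=\langle f_1,f_2\rangle$ contains $\bar g(z)$ and lies in the hyperplane of
$J^n$ of forms vanishing at $z$. For given $z$, such planes form a family of
dimension at most $1$ if $\bar g(z)\neq 0$, and of dimension $2$ otherwise. The
second case occurs only on a set of dimension at most $1$, because $w$ and the
$g_i(w)$ have no common factor. So these planes depend on at most $3$
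parameters, while all planes in $J^n$ depend on $4$.

If $B(H,w)=0$, then $\sigma(H)=A\,\sigma(w)$ on $S_2$ for a rational section $A$
of $\cO(l-b)$. It is regular by what we just proved, so $A\in P^{l-b}$. Since
$l<n$, we get $H=Aw$. The reverse inclusion is clear.

For the last assertion, divide the left side of \eqref{B} by the common factor.
The result is still a relation among the $f_i$, and we conclude by uniqueness of
the $B_{ij}$.
\end{proof}

\begin{proof}[Proof of Th.\ref{second}]
Part (1) is the case $l=m$ of Lem.\ref{kernel}. For (2), put
$$K_0=\{A\in P^{m-b}\mid qA\in J\},\qquad
L=\{w'\in P^b\mid w'G\in J+(q)\}.$$
The congruence $qA\equiv w'G \pmod J$ defines a linear map $K\to L/\C w$ with
kernel $K_0$. Hence $\dim K\leq\dim K_0+\dim L-1$. If $K_0=0$ we are done, since
$h(b)+h(b-2)\leq N$ by \eqref{numbers}.

Assume $K_0\neq 0$. For $A\in K_0$ write $qA=\theta_A(F)$, where $\theta_A$ is a
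vector field of degree $b+e-3$. The field $A'\theta_A-A\theta_{A'}$ kills $F$ and
has degree $d-3$, so it is zero. Hence all pairs $(A,\theta_A)$ are polynomial
multiples of one pair $(A_0,\theta)$ with $qA_0=\theta(F)\neq 0$. It follows that
$$K_0=A_0P^j,\qquad 0\leq j\leq b+e-3\leq k .$$
Let $D$ be the greatest common divisor of $A_0$ and $w$, and put $i=\deg D$. Then
$i\leq b\leq k$ and $i+j\leq m-b$.

We have $A_0L\subset I^{m-j}$, so we can consider the map $w'\mapsto B(A_0w',w)$
on $L$. By Lem.\ref{kernel} its kernel lies in $(w/D)P^i$ and its image lies in
$DP^{b-2-i-j}$. Therefore
$$\dim K+h(b-2)\leq h(b-2)+h(i)+h(j)-1+h(b-2-i-j).$$

If $i+j\leq b-2$, the right side is at most $h(b-2)+h(b-1)\leq N$ by
\eqref{conv}. Otherwise its last term vanishes, and there are two cases. If
$b\geq 2$, the numbers $b-2,i,j$ lie in $[0,k]$ and have sum at most $k+k'$. By
convexity $h(b-2)+h(i)+h(j)\leq h(k)+h(k')+h(0)=N+1$, as required. If $b\leq 1$,
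the right side is at most $h(k)+3$, and this is less than $N$ because $k'\geq 1$.
\end{proof}

\section{Proof of key theorem}

In this section we derive Th.\ref{key} from a lemma on spaces of sections, which
is proved in \S6.

Let $S$ be one of $S_0,S_1,S_2$. By a \emph{system} on $S$ we mean a non-zero
finite dimensional $\C$-subspace $V$ of a vector space over $\C(S)$. It generates
a torsion free coherent sheaf $\cN_V$, whose rank $r$ we call the rank of $V$. We
say that $V$ has \emph{degree at most $\delta$} if there is a non-zero map
$\bigwedge^r\cN_V\to\cO_S(\delta)$. This means that the determinants of
$r$-tuples from $V$ are, up to one common factor, forms of degree $\delta$.

In particular, for $a<n$, a system has rank one and degree at most $a$ if and
only if there is an injective linear map $A:V\to P^a$ with
\begin{equation}\label{rankone}
A(\tau')\,\tau=A(\tau)\,\tau'\ \text{ on } S\qquad(\tau,\tau'\in V).
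\end{equation}
Here and below, forms are regarded as rational functions by trivializing $\cO(1)$
at the generic point.

\begin{lem}\label{keylemma}
Let $V$ be a system on $S_i$ of rank $r\geq 2$ and degree at most $\delta$. Let
$x,\nu$ be integers with
$$\delta+r-2\leq\nu\leq\min\{2x,\,n-2\},\qquad \dim V>h(x)+h(\nu-x).$$
Then there are an integer $a$ with $x<a\leq\delta$ and a subspace $V_1\subset V$
of rank one and degree at most $a$ such that $\dim V/V_1\leq h(\nu-a)$.
\end{lem}

By \eqref{conv}, the subspace given by the lemma satisfies
\begin{equation}\label{large}
\dim V_1>h(x)+h(a-1-x).
\end{equation}

\begin{proof}[Proof of Th.\ref{key}]
It suffices to find a subspace $V_1\subset I^m$ with $\dim V_1>h(k)$ such that
the vectors $(H,g_1(H),\dots,g_4(H))$, $H\in V_1$, are proportional on $\PP^3$.
Indeed, they are then polynomial multiples of one vector without common factor.
Its first entry $w$ lies in $I$, and $V_1\subset wP^{m-\deg w}$. Hence
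$\deg w\leq m-k-1=b_0$.

If all $B_{ij}$ vanish on $I^m\times I^m$, we take $V_1=I^m$. Assume they do not.
The tensor $\sum B_{ij}f_i\wedge f_j$ does not depend on the basis, and the basis
is general, so $B\neq 0$. By \eqref{det}, $\sigma$ makes $I^m$ a system on $S_2$
of rank $2$ and degree at most $m-2$.

Call a pair $(V_1,a)$ \emph{large} if $a\leq m-2$, the subspace $V_1\subset I^m$
has rank one and degree at most $a$ on $S_2$, and $\dim V_1>h(k)+h(a-1-k)$.
Lem.\ref{keylemma} with $x=k$ and $\nu=m-2$ shows that a large pair exists.
Choose one with $a$ minimal, and let $A:V_1\to P^a$ be as in \eqref{rankone}.

\medbreak\noindent
\textbf{Claim.} \emph{For $i=2,1,0$ the vectors
$$\sigma_i(H)=\big(A(H),\,H,\,g_{i+1}(H),\dots,g_4(H)\big),\qquad H\in V_1,$$
are proportional on $S_i$.}
\medbreak

For $i=2$ this is \eqref{rankone}. Assume it holds for some $i\geq 1$. Regard
$\sigma_i(V_1)$ as a system on $S_{i-1}$, and suppose that its rank $r$ is at
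least $2$. Choose $r$ coordinates, including the first, which are independent on
its span. The corresponding minors have degree at most $a+(r-1)(n-2)$. They are
divisible by $f_i^{r-1}$ on $S_{i-1}$, because the rank drops to one along $S_i$.
So this system has degree at most $a-2(r-1)$.

Lem.\ref{keylemma} applies with $x=k$ and $\nu=a-1$. It gives a subspace
$V_1'\subset V_1$ of rank one and degree at most $a'<a$ on $S_{i-1}$. The
identities \eqref{rankone} for $V_1'$ restrict to $S_2$. By \eqref{large} the
pair $(V_1',a')$ is large, which contradicts the choice of $a$.

Hence $r=1$. On $S_{i-1}$ we have $g_i(H)f_i=HG-\sum_{j>i}g_j(H)f_j$, so
adjoining the coordinate $g_i$ does not raise the rank. This proves the Claim,
and its case $i=0$ proves the theorem.
\end{proof}

\section{Proof of key lemma}

We prove Lem.\ref{keylemma} by induction on $i$, and for fixed $i\geq 1$ by
induction on $r$. We may assume $x\leq\nu$. Indeed, for $x=\nu$ no integer $a$ as
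in the lemma exists, so that case asserts $\dim V\leq h(\nu)+1$. The hypothesis
then cannot hold for any $x>\nu$.

\begin{description}
\item[Case (1)] $i=0$.
\end{description}

On a general line $\ell$ the sheaf $\cN=\cN_V$ is locally free and splits as
$\bigoplus\cO_\ell(a_j)$, with $a_1\geq\dots\geq a_r\geq 0$ and
$\sum a_j\leq\delta$. Filter the sections of $\cN$ by their order of vanishing
along $\ell$. The conormal bundle of $\ell$ is $\cO_\ell(-1)^2$, so
\begin{equation}\label{line}
h^0(\cN)\leq\sum_j\sum_{l=0}^{a_j}(l+1)(a_j-l+1)=\sum_j h(a_j).
\end{equation}
The numbers $a_j+1$ have sum at most $(x+1)+(\nu-x+1)$. If all of them were at
most $x+1$, convexity of $h$ and $h(-1)=0$ would give
$\sum h(a_j)\leq h(x)+h(\nu-x)$. Hence $a:=a_1>x$, and therefore
$a_2\leq\nu-a\leq a-2$.

We now use the Grauert-M\"ulich argument (cf.\ \cite{OSS}, Ch.II, \S2). Let
$\mathbb F$ be the variety of pairs $(z,\ell)$ with $z\in\ell$ and $\ell$ general
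as above, and let $\cN'$ be the pull-back of $\cN$ to $\mathbb F$. The summands
$\cO_\ell(a)$ form a line subbundle $\cL'\subset\cN'$. Its derivative along the
fibers of $\mathbb F\to\PP^3$ is a map
$T_{\mathbb F/\PP^3}\otimes\cL'\to\cN'/\cL'$. On each $\ell$ this is a map
$$\cO_\ell(a-1)^2\longrightarrow\bigoplus_{j\geq 2}\cO_\ell(a_j),$$
so it vanishes. The fibers are connected. Hence $\cL'$ comes from a saturated
subsheaf $\cL\subset\cN$ of rank one, with double dual $\cO(a)$.

Put $V_1=V\cap H^0(\cL)$. Applying \eqref{line} to $\cN/\cL$ and using
\eqref{conv}, we get
$$\dim V/V_1\leq\sum_{j\geq 2}h(a_j)\leq h(\delta-a+r-2)\leq h(\nu-a).$$
This is less than $\dim V$, so $V_1\neq 0$, and $V_1$ has the required
properties.

\begin{description}
\item[Case (2)] $i\geq 1$ and $r=2$.
\end{description}

The determinant is an alternating map
$E:V\times V\to H^0(S_i,\cO(\delta))=P^\delta$. We view it as an alternating form
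on $V\otimes_\C\C(S_{i-1})$, say of rank $2\rho\geq 2$. No non-zero element of
$V$ lies in its radical, since this is already so on $S_i$. Passing to the
quotient by the radical therefore makes $V$ a system of rank $2\rho$ on
$S_{i-1}$.

As determinant of $\tau_1,\dots,\tau_{2\rho}\in V$ in this system we can take the
Pfaffian of the matrix $(E(\tau_j,\tau_l))$, which is a form of degree
$\rho\delta$. The matrix has rank at most $2$ along $S_i$. So its determinant is
divisible by $f_i^{2\rho-2}$ on $S_{i-1}$, and its Pfaffian is divisible by
$f_i^{\rho-1}$. Since $\delta\leq n-2$, the new system has degree at most
$$\delta'=\rho\delta-(\rho-1)n\leq\delta-(2\rho-2).$$

Thus $\delta'+2\rho-2\leq\nu$, and the lemma applies on $S_{i-1}$ with the same
$x$ and $\nu$. We obtain $a$, $V_1$ and an injection $A:V_1\to P^a$ with
$$A(\tau')E(\tau,\tau'')=A(\tau)E(\tau',\tau'')\ \text{ on } S_{i-1}
\qquad(\tau,\tau'\in V_1,\ \tau''\in V).$$
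Restrict these identities to $S_i$, where $E$ is non-degenerate on the span of
the original system. We get \eqref{rankone}, so $V_1$ has rank one and degree at
most $a$ on $S_i$.

\begin{description}
\item[Case (3)] $i\geq 1$ and $r\geq 3$.
\end{description}

The sheaf $\cN_V$ is locally free on an open set $S^o$ whose complement has
codimension at least $2$. Since $r>\dim S_i$, a general $\tau_0\in V$ has no zero
on $S^o$. Hence $\cO\tau_0$ is a subbundle there, and
$V\cap\C(S_i)\tau_0=\C\tau_0$. So $V/\C\tau_0$ is a system of rank $r-1$ and
degree at most $\delta$. As $x\leq\nu$, its dimension exceeds
$h(x)+h(\nu-1-x)$.

By induction, applied with $\nu-1$, it contains a subspace of rank one and degree
at most $a'$, where $x<a'\leq\delta$, of codimension at most $h(\nu-1-a')$. Let
$V_2\subset V$ be the inverse image of this subspace. On $S^o$ the sheaf
$\cN_{V_2}$ is an extension of a subsheaf of $\cO(a')$ by $\cO\tau_0$. So $V_2$
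has rank $2$ and degree at most $a'$. By \eqref{conv},
$$\dim V_2>h(x)+h(\nu-x)-h(\nu-1-a')\geq h(x)+h(a'-x).$$
Apply Case (2) to $V_2$, with $a'$ in place of both $\delta$ and $\nu$. We get an
integer $a$ with $x<a\leq a'$ and a subspace $V_1\subset V_2$ of rank one and
degree at most $a$ such that
$$\dim V/V_1\leq h(\nu-1-a')+h(a'-a)\leq h(\nu-a).$$
This finishes the proof of Lem.\ref{keylemma}, and with it that of
Th.\ref{main}. \qed

\section{The regulator map on $X$ and the remaining range}

\begin{proof}[Proof of Cor.\ref{inj}]
By Th.\ref{main}(1) and \eqref{deligne}, the map
$CH^2(U,2)\otimes\Q\to H^2_D(U,\Q(2))$ is surjective. Let
$\xi\in CH^1(Z,1)\otimes\Q$ have image in the kernel of $\rho_X$. Its class in
$H^3_{D,Z}(X,\Q(2))$ comes from $H^2_D(U,\Q(2))$. It therefore equals the class
of the boundary $\partial\beta$ of some $\beta\in CH^2(U,2)\otimes\Q$.

An element of $CH^1(Z,1)\otimes\Q$ is a collection of rational functions on the
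components of $Z$, and it is determined by its class on the smooth part of $Z$.
Hence $\xi=\partial\beta$, and $\xi$ maps to zero in $CH^2(X,1)\otimes\Q$.
\end{proof}

We end with the statement announced in the Introduction about the range which
Th.\ref{main} does not cover.

\begin{prop}\label{limit}
Let $Y=\{z_1z_2z_3=0\}$ be fixed. Suppose that for every $\varepsilon>0$ and all
sufficiently large $d$, the map $\reg_U$ is surjective for the very general
member of every irreducible $T\subset M$ with $\dim T\geq\varepsilon\dim M$. Then
$\reg_U$ is surjective for every member of $M$, in every degree.
\end{prop}

\begin{proof}
Let $X'=\{F'=0\}$ be any member, of degree $d'$, and put $U'=X'\setminus Y$. For
general $g\in P^l$, the map $(g:z_1^l:z_2^l:z_3^l)$ is a finite endomorphism of
$\PP^3$. Let $X_g$ be the inverse image of $X'$. It has degree $d=ld'$.

For general $g$ the divisor $X_g+Y$ has normal crossings. Over the points where
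$\partial F'/\partial z_0=0$ this is inherited from $X'$. At the other points the
equation of $X_g$ has non-zero derivative with respect to $g$, and Sard's theorem
applies.

The map $g\mapsto F'(g,z_1^l,z_2^l,z_3^l)$ has finite fibers. So the $X_g$ form
an irreducible family of dimension at least $h(l)-1\geq d^3/(6d'^3)$. By
hypothesis, for large $l$ the regulator is surjective for some
$U_g=X_g\setminus Y$. Pulling back and pushing forward along the finite map
$U_g\to U'$ shows that it is surjective for $U'$.
\end{proof}

\end{document}
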